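\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\agemo}{\mho}
\newcommand{\cl}{{\rm cl}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Coexponent Bound for $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders proved that a finite $p$-group of coexponent $f$ has nilpotency class at
most $f+1$ if it is regular or if $p>f+1$. We give a short proof which needs
only the definition of regularity and the Hall--Petresco formula. His theorem
that the number of groups of order $p^n$ and coexponent $f$ is the same for all
$n\geq 3f$ is reproved without Lie rings, and extended to every odd prime.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
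The coexponent $f(P)$ of a finite $p$-group $P$ is the least integer $f$ such
that $P$ has a cyclic subgroup of index $p^f$. Thus $f(P)=n-e$ when $P$ has
order $p^n$ and exponent $p^e$.
\end{defn}

Sanders and Wilde \cite{sanderswilde} showed that $\cl(P)\leq 2f(P)$ when $p$ is
odd and $P$ is not cyclic. Sanders then obtained the following sharp bound
\cite[Theorem~1 and Proposition~1]{sanders}, and our main purpose is to give a
simpler proof of it.

\begin{thm}[Sanders]
\label{bound}
If $P$ is a finite $p$-group, and either $p>f(P)+1$ or $P$ is regular, then
$\cl(P)\leq f(P)+1$.
\end{thm}

The proof in \cite{sanders} first reduces to regular groups by a criterion of
P.\ Hall \cite{hall2}. It then uses Hall's theory of uniqueness bases and type
invariants \cite{hall1}, both to arrange that the two largest invariants are
equal and to build a central series which saves one step in each factor of the
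$\agemo$-series. We keep this way of counting, but none of the machinery. The
saving comes instead from a short observation (Lemma~\ref{cyclic}): if
$N=\agemo_i(P)$ and $N/[N,P]$ is cyclic, then $N$ is central. This rests only on
the fact that $[x^p,y]=1$ implies $[x,y^p]=1$ in the groups concerned, which we
prove from scratch. Hall's criterion is not needed either, because a
counterexample with $p>f(P)+1$ would have a quotient which is a counterexample
of class at most $p$.

The closest precedent we know for Lemma~\ref{cyclic} is in the work of
Traustason and Williams \cite[\S3]{tw}. They move a $p$-power from one side of a
commutator to the other to show that, in a powerful $p$-group, $\agemo_i(P)$ is
central if it is cyclic, and they use this in a similar count for the powerful
class. Sharp bounds for groups of odd order and for powerful groups are the
subject of Bai, Ma and Zhang \cite{bmz}. We have seen only the abstract of that
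paper, and so cannot compare methods.

The bound was applied in \cite{sanders} to the number $\Psi_{n,f}^p$ of
isomorphism classes of groups of order $p^n$ and coexponent $f$. For $f\geq3$
and $p>f+1$ the next result is \cite[Theorem~2]{sanders}, proved there by
passing to Lie rings through the Magnus--Lazard correspondence.

\begin{thm}
\label{stability}
Let $p$ be an odd prime and $f\geq1$. Then $\Psi_{n,f}^p$ has the same value for
all $n\geq 3f$.
\end{thm}

We carry out Sanders's construction in the groups themselves. This requires
neither the correspondence nor Theorem~\ref{bound}, which is why every odd prime
is allowed. The explicit calculation of $\Psi_{n,3}^p$ in \cite[\S4]{sanders} is
not revisited here.

\section{Powers in commutators and the proof of Theorem~\ref{bound}}

We write $x^y=y^{-1}xy=x[x,y]$, and $\agemo_i(P)=\langle x^{p^i}:x\in P\rangle$.
We shall use the elementary fact that $H'=[K,H]$ whenever $K$ is a normal
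subgroup of $H$ with $H/K$ cyclic.

A finite $p$-group $H$ is {\bf regular} if
$x^py^p\in(xy)^p\,\agemo_1(\langle x,y\rangle')$ for all $x,y\in H$. This
property passes to subgroups and quotients, and it gives at once
\begin{equation}
\label{hom}
(xy)^p=x^py^p\quad\text{for $x,y\in H$, if $H$ is regular and }\agemo_1(H')=1.
\end{equation}
The only result quoted in this section is the Hall--Petresco formula
\cite[III.9.4]{huppert}, which says that
$x^py^p=(xy)^p\prod_{k=2}^p c_k^{\binom pk}$ for some
$c_k\in\gamma_k(\langle x,y\rangle)$. It shows that a $p$-group of class less
than $p$ is regular.

Call a finite $p$-group {\bf admissible} if the normal closure of each of its
elements is regular. This too passes to subgroups and quotients. Regular groups
are admissible, and so is any $p$-group $P$ of class at most $p$. Indeed, the
normal closure of $x$ lies in $L=\langle x\rangle P'$, and
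$L'=[P',L]\leq\gamma_3(P)$, so that $\gamma_p(L)\leq\gamma_{p+1}(P)=1$ and $L$
is regular.

\begin{propn}
\label{admissible}
Every admissible $p$-group $P$ satisfies $\cl(P)\leq f(P)+1$.
\end{propn}

Theorem~\ref{bound} follows from this. The regular case is immediate, so let
$f=f(P)$, and suppose that $p\geq f+2$ and $\cl(P)\geq f+2$. Then
$P/\gamma_{f+3}(P)$ has class exactly $f+2\leq p$ and is therefore admissible.
But it has a cyclic subgroup of index at most $p^f$, contrary to the
proposition.

We need two lemmas. The first is classical for regular groups
\cite[III.10.6]{huppert}, and its proof is a descending induction of a standard
kind.

\begin{lem}
\label{swap}
Let $x,y$ be elements of an admissible $p$-group $P$, and let $q$ be a power of
$p$. If $[x^q,y]=1$ then $[x,y^q]=1$.
\end{lem}

\begin{proof}
Moving one factor $p$ at a time, we may assume that $q=p$. We may also assume
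that $P=\langle x,y\rangle$, so that $x^p$ is central. It suffices to show that
$\agemo_1(P')=1$, for then \eqref{hom} applies to the normal closure of $y$ and
gives $(y^p)^x=(y[y,x])^p=y^p$.

Let $M$ be the normal closure of $x$, and put $K_0=P$ and $K_j=[K_{j-1},M]$ for
$j\geq1$. Then $K_1=P'\leq M$, and $K_j=1$ for large $j$. Suppose that $j\geq1$
and $\agemo_1(K_{j+1})=1$. The subgroup $H=\langle x\rangle K_j$ of $M$ is
regular and has $H'=[K_j,H]\leq K_{j+1}$, so \eqref{hom} applies to $H$. Hence
for each $g\in K_{j-1}$ we have
\[
x^p=(x^g)^p=(x[x,g])^p=x^p[x,g]^p,
\]
that is, $[x,g]^p=1$. These commutators and their conjugates in $P$ generate
$K_j$, so another application of \eqref{hom} gives $\agemo_1(K_j)=1$. By
descending induction, $\agemo_1(P')=1$.
\end{proof}

For $i=0$ the second lemma is the familiar statement that $P$ is Abelian when
$P/P'$ is cyclic.

\begin{lem}
\label{cyclic}
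Let $P$ be an admissible $p$-group and $N=\agemo_i(P)$. If $N/[N,P]$ is cyclic
then $N\leq Z(P)$.
\end{lem}

\begin{proof}
As $P$ is nilpotent, it is enough to show that $[N,P]=[N,P,P]$. We may therefore
factor out $[N,P,P]$ and assume that $[N,P]$ is central. Put $q=p^i$. Any
generating set of a cyclic $p$-group contains a generator, so
$N=\langle a^q\rangle[N,P]$ for some $a\in P$. Thus $a$ centralizes $N$, and so
$[x^q,a]=1$ for all $x\in P$. By Lemma~\ref{swap}, $[x,a^q]=1$ for all $x\in P$.
Hence $a^q$ is central, and so is $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{admissible}]
Let $P$ have order $p^n$ and exponent $p^e$. Write $N_i=\agemo_i(P)$, and let
$s\leq e$ be least such that $N_s$ is central. For $i<s$ the Abelian group
$N_i/[N_i,P]$ is not cyclic, by Lemma~\ref{cyclic}, and so
$M_i=[N_i,P]\,\agemo_1(N_i)$ has index at least $p^2$ in $N_i$. Consider the
chain of normal subgroups
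\[
P=N_0>M_0\geq N_1>M_1\geq\cdots\geq N_s.
\]
Each $N_i/M_i$ is a central factor of $P$. Refining each $M_i/N_{i+1}$ into
chief factors of $P$, we obtain a central series from $P$ to $N_s$ with $t$
non-trivial factors, say, of which $s$ have order at least $p^2$. Therefore
$|P:N_s|\geq p^{t+s}$. Also $|N_s|\geq p^{e-s}$, since $N_s$ contains the
$p^s$th power of an element of order $p^e$. It follows that $n\geq t+e$, and as
$N_s$ is central we conclude that $\cl(P)\leq t+1\leq f(P)+1$.
\end{proof}

Sanders showed that the bound is attained for every $f$ and every prime
$p\geq f+1$. This can also be seen from the split metacyclic group
\[
P=\langle a,b\mid a^{p^{f+1}}=b^{p^f}=1,\ a^b=a^{1+p}\rangle
\]
of order $p^{2f+1}$. Here $\gamma_k(P)=\langle a^{p^{k-1}}\rangle$ for $k\geq2$,
so $\cl(P)=f+1\leq p$ and $P$ is admissible. Proposition~\ref{admissible} gives
$f(P)\geq f$, and equality holds because $\langle a\rangle$ has index $p^f$.

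\section{Cyclic extensions and the proof of Theorem~\ref{stability}}

In this section $p$ is odd. The following lemma takes the place of the Lie ring
correspondence. To the best of our knowledge it is essentially due to Hua
\cite{hua}. Our proof quotes one standard fact: a non-cyclic group of odd
prime-power order has a normal subgroup isomorphic to $C_p\times C_p$
\cite[III.7.5]{huppert}.

\begin{lem}
\label{power}
If $P$ is a finite $p$-group with $f(P)\leq f$, then $x\mapsto x^{p^f}$ is an
endomorphism of $P$, and its image is cyclic and central.
\end{lem}

\begin{proof}
We use induction on $f$, and may assume that $P$ is not cyclic, so that
$f\geq1$. Choose a normal subgroup $N\cong C_p\times C_p$. A cyclic subgroup
meets $N$ in at most $p$ elements, so $f(P/N)\leq f-1$. By induction,
$x\mapsto x^{p^{f-1}}N$ is a homomorphism from $P$ onto a cyclic subgroup $H/N$
of $P/N$. Now $H'=[N,H]\leq[N,P]$ is central of order at most $p$, so for
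$u,v\in H$ we have $(uv)^p=u^pv^p[v,u]^{\binom p2}=u^pv^p$. The $p$th power map
on $H$ is thus a homomorphism, and it is trivial on $N$. The composite
$P\to H/N\to P$ is the map $x\mapsto x^{p^f}$, which is therefore a homomorphism
with cyclic image. Since the image is Abelian, $(x^{p^f})^g=(x^g)^{p^f}=x^{p^f}$
for all $x,g\in P$.
\end{proof}

Fix $f\geq1$ and put $q=p^f$. By a {\bf triple} $T=(U,\sigma,z)$ we mean a group
$U$ of order $q^2$ and exponent $q$, an element $z\in Z(U)$ of order $q$, and an
automorphism $\sigma$ of $U$ which fixes $z$ and satisfies $\sigma^q=1$. Maps
are written on the right, and $\iota_u$ denotes conjugation by $u$.

Let $n\geq3f$ and $m=p^{n-2f}$, so that $q$ divides $m$. Given a triple $T$, let
an infinite cyclic group $\langle a\rangle$ act on $U$ by $\sigma$. The element
$a^mz^{-1}$ is central in the semi-direct product, and we define
\[
G_n(T)=(\langle a\rangle\ltimes U)/\langle a^mz^{-1}\rangle .
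\]
This group contains $U$ as a normal subgroup with cyclic quotient of order $m$,
so it has order $q^2m=p^n$. The construction and the next proposition are the
analogues for groups of \cite[Lemmas~2 and~3]{sanders}.

\begin{propn}
\label{triples}
Let $n\geq3f$.
\begin{enumerate}
\item Up to isomorphism, the groups of order $p^n$ and coexponent $f$ are
exactly the groups $G_n(T)$.
\item Let $T=(U,\sigma,z)$ and $T_1=(U_1,\sigma_1,z_1)$ be triples. Then
$G_n(T)\cong G_n(T_1)$ if and only if there are an isomorphism $\pi:U\to U_1$,
an element $u\in U_1$ and an integer $k$ prime to $p$ such that
\begin{equation}
\label{criterion}
\pi^{-1}\sigma\pi=\sigma_1^k\iota_u\quad\text{and}\quad z\pi=z_1^k.
\end{equation}
\end{enumerate}
\end{propn}

\begin{proof}
In $G_n(T)$ the element $a$ has order $qm$, so $\langle a\rangle$ has index $q$
and Lemma~\ref{power} applies. For every integer $k$ and every $u\in U$ we get
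\begin{equation}
\label{powers}
(a^ku)^q=a^{kq},\quad\text{and hence}\quad(a^ku)^m=z^k.
\end{equation}
Thus $G_n(T)$ has exponent $qm$ and coexponent $f$, and $U$ is precisely the set
of its elements of order dividing $q$.

Conversely, let $P$ have order $p^n$ and coexponent $f$, and choose $a\in P$ of
order $p^{n-f}=qm$. By Lemma~\ref{power}, the $q$th power map is a homomorphism
onto a cyclic central subgroup. This subgroup has exponent $m$, so it is
$\langle a^q\rangle$. The kernel $U$ therefore has order $q^2$, and
$P=\langle a\rangle U$. Put $z=a^m$, an element of $U$ of order $q$, and let
$\sigma$ be the automorphism of $U$ induced by $a$. Since $a^q$ is central,
$T=(U,\sigma,z)$ is a triple. Then $P$ is a quotient of $G_n(T)$, and the two
groups have the same order. This proves (1).

For (2), write $G_n(T_1)=\langle a_1\rangle U_1$. An isomorphism
$G_n(T)\to G_n(T_1)$ must restrict to an isomorphism $\pi:U\to U_1$, by the
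description of $U$ and $U_1$ above. It must also send $a$ to an element
$b=a_1^ku$ with $u\in U_1$ and $k$ prime to $p$. Given any such $\pi$ and $b$,
there is a homomorphism which extends $\pi$ and sends $a$ to $b$ if and only if
$b$ induces $\pi^{-1}\sigma\pi$ on $U_1$ and $b^m=z\pi$. By \eqref{powers}, these
are the conditions \eqref{criterion}. When the homomorphism exists it is onto,
and so is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
By Proposition~\ref{triples}, for $n\geq3f$ the number $\Psi_{n,f}^p$ counts the
classes of triples under the relation \eqref{criterion}. Neither the definition
of a triple nor this relation involves $n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bmz}
H.\ Bai, Y.\ Ma and J.\ Zhang, \emph{The coexponent of a finite $p$-group},
Comm.\ Algebra \textbf{31} (2003), doi:10.1081/AGB-120022237.

\bibitem{hall1}
P.\ Hall, \emph{A contribution to the theory of groups of prime-power order},
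Proc.\ London Math.\ Soc.\ (2) \textbf{36} (1934), 29--95.

\bibitem{hall2}
P.\ Hall, \emph{On a theorem of Frobenius}, Proc.\ London Math.\ Soc.\ (2)
\textbf{40} (1936), 468--501.

\bibitem{hua}
L.\ K.\ Hua, \emph{Some ``Anzahl'' theorems for groups of prime power orders},
Sci.\ Rep.\ Nat.\ Tsing Hua Univ.\ \textbf{4} (1947), 313--327.

\bibitem{huppert}
B.\ Huppert, \emph{Endliche Gruppen I}, Springer-Verlag, Berlin, 1967.

\bibitem{sanders}
P.\ J.\ Sanders, \emph{The coexponent of a regular $p$-group}, Comm.\ Algebra
\textbf{28} (2000), 1309--1333. Numbering refers to arXiv:math/9811004.

\bibitem{sanderswilde}
P.\ J.\ Sanders and T.\ S.\ Wilde, \emph{A bound for the nilpotency class of a
finite $p$-group in terms of its coexponent}, arXiv:math/9809153.

\bibitem{tw}
G.\ Traustason and J.\ Williams, \emph{Powerfully nilpotent groups},
arXiv:1811.00962.

\end{thebibliography}

\end{document}
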